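\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{titlesec}
\titleformat{\subsubsection}[runin]{\normalfont}{\thesubsubsection}{0pt}{}[.]
\newcommand{\block}{\subsubsection{}}
\newcommand{\state}[2]{\textbf{#1 : }{\itshape #2}\par\medskip}
\newenvironment{dem}{\textbf{Proof : }}{\hfill$\square$\par\medskip}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Mult}{\mathcal{M}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{$C^*$-algebras of atomic toposes \\ and Kazhdan's property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henry attached to every locally separated atomic topos a hypergroupoid $C^*$-algebra, whose representations are the Hilbert spaces of the topos. We determine exactly how far this extends. The Hilbert spaces of an atomic topos are the representations of a $C^*$-algebra, compatibly with ultraproducts, if and only if the topos satisfies a local and relative form of Kazhdan's property (T). The operators attached to the hypergroupoid of a given bound span a $C^*$-algebra if and only if the atoms of the bound satisfy the absolute form of this property. As a consequence we characterise the non-archimedean groups which admit a $C^*$-algebra with the universal property of the group $C^*$-algebra of a locally compact group. They include all the locally Roelcke precompact ones and the automorphism group of a free group of countably infinite rank, but not $\Z^{\mathbb N}$.
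\end{abstract}

\tableofcontents

\section{Introduction}

Atomic toposes generalise non-archimedean groups: the continuous actions of such a group $G$ on sets form an atomic topos $BG$, and the Hilbert spaces of $BG$ are the unitary representations of $G$. It is natural to ask which atomic toposes $\T$ have a $C^*$-algebra playing the role of the group $C^*$-algebra.

Henry gave a first answer in \cite[4.3--4.7]{H1}. For a bound $B$ of $\T$, the atoms of $B\times B$ form a hypergroupoid. He proved that counting defines a convolution product on it exactly when $\T_{/B}$ is separated, and that the representations of the resulting $C^*$-algebra are then the Hilbert spaces of $\T$. For groups this is essentially the locally compact case. In \cite{H2} he extended the construction to many non-atomic toposes, but the atomic ones among these are still locally separated.

\bigskip

On the side of groups, the closest notion is that of a full host algebra. Grundling and Neeb \cite[Section II]{GN} ask which groups have one, and they observe that it is not unique, even for $\Z$. Some continuity must therefore be required of the correspondence between representations if the algebra is to be an invariant. For toposes we require compatibility with ultraproducts, in the spirit of Makkai and Lurie \cite{Mak,Lur}. For groups we require the usual universal property with respect to multiplier algebras. The two requirements turn out to select the same groups.

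\bigskip

Our starting point is that the average over the fibres of a map of atoms still makes sense when the fibres are infinite, as a limit of finite averages. What replaces finiteness is the uniformity of this limit. In section 3 we develop this idea and define \emph{Kazhdan maps} between atoms. An atom is Kazhdan if its identity map is, and $\T$ is \emph{locally Kazhdan} if every atom is the target of a Kazhdan map.

Section 4 contains the main results, in which $\T$ is an arbitrary atomic topos, possibly without points.

\begin{itemize}
\item (Theorem \ref{main}.) There is a $C^*$-algebra $A$ with an equivalence $\Hilb(\T)\simeq\Rep(A)$ respecting ultraproducts if and only if $\T$ is locally Kazhdan.
\item (Theorem \ref{hyper}.) The operators attached to the hypergroupoid of a bound $B$ span a $C^*$-algebra if and only if every atom of $B$ is Kazhdan. Its representations are then the Hilbert spaces of $\T$. When $\T_{/B}$ is separated, this is Henry's maximal algebra.
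\item (Theorem \ref{group}.) A non-archimedean group $G$ has a group $C^*$-algebra if and only if $BG$ is locally Kazhdan. For $G$ Polish, this means that each open subgroup $U$ contains an open subgroup $V$ such that every sequence of continuous positive definite functions tending to $1$ pointwise on $U$ does so uniformly on $V$.
\end{itemize}

The examples of \ref{examples} show that the following four classes are strictly increasing: locally separated atomic toposes, those with a bound made of Kazhdan atoms, locally Kazhdan ones, and all atomic toposes.

\bigskip

Several ideas come from earlier work. Recovering a $C^*$-algebra as the continuous natural operators on its representations is Takesaki's duality \cite{Tak}; our task is to produce such operators when no algebra is given. For groups, our ultraproduct is the equicontinuous ultraproduct of Ben Yaacov and Goldbring \cite{BG}, who relate it to property (T) in the locally compact case. Property (T) is known to govern whether simplices of invariant measures or states are Bauer simplices \cite{GW,KS,Iba}, and Theorem \ref{hyper} is in the same vein. Operator systems whose bidual is an algebra, like those of \ref{system}, are studied in \cite{KW}.

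\bigskip

Unlike \cite{H1}, we use classical logic and the axiom of choice. We do not extend the time evolution of \cite{H1}, which is defined from finite degrees. We also do not decide whether every atomic topos admits an equivalence $\Hilb(\T)\simeq\Rep(A)$ with no continuity at all; see \ref{ZN}.

\section{Notations and preliminaries}

\begin{itemize}
\item $\T$ is an atomic Grothendieck topos \cite[C3.5]{Joh}, and $a,b,c,d$ denote atoms of $\T$, taken in a set of representatives. As $\T$ is Boolean, the decidability hypotheses of \cite{H1} are automatic.

\item Finitely many maps of atoms with the same target have a \emph{common refinement}, given by any atom of their fibre product. An object $B$ is a \emph{bound} if every atom receives a map from an atom of $B$.

\item A \emph{pre-Hilbert presheaf} $L$ assigns a complex inner product space $L(a)$ to each atom and, functorially, a linear isometry $f^*:L(a)\to L(b)$ to each $f:b\to a$. Inner products are linear in the second variable. A \emph{morphism} is a uniformly bounded natural transformation.

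\item A \emph{Cauchy sequence over $a$} consists of maps $f_n:b_n\to a$ and vectors $\xi_n\in L(b_n)$ such that, for some $\eps_n\to0$,
\[ \|u^*\xi_n-v^*\xi_p\|\leqslant\eps_n+\eps_p \quad\text{whenever } f_nu=f_pv \]
(the case $n=p$ is included). A \emph{limit} is a $\xi\in L(a)$ with $\|f_n^*\xi-\xi_n\|\to0$.

\item A \emph{Hilbert space of $\T$} is a pre-Hilbert presheaf $H$ in which every Cauchy sequence has a limit. This is the external form of internal completeness, and it implies that $H$ is a sheaf and that each $H(a)$ is complete. These objects form the category $\Hilb(\T)$. Hilbert direct sums are computed atom by atom.

\item Every $L$ has a \emph{completion} $\widehat L$, made of classes of Cauchy sequences, and morphisms from $L$ to a Hilbert space of $\T$ extend uniquely to $\widehat L$. The presheaf $L$ is \emph{dense} in $\widehat L$: for $\eta\in\widehat L(a)$ and $\eps>0$ there are $f:c\to a$ and $\xi\in L(c)$ with $\|f^*\eta-\xi\|<\eps$.

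\item For a $C^*$-algebra $A$, $\Rep(A)$ is the category of non-degenerate representations and $\Mult(A)$ is the multiplier algebra. Equivalences of categories are linear and preserve adjoints. The symbol $\prod_\omega$ denotes the ultraproduct of ordinary Hilbert spaces. For standard facts on operator algebras we refer to \cite{Ped}.
\end{itemize}

\section{Hilbert spaces of an atomic topos}

\subsection{Averages}

For $f:c\to a$ we write $f_*:H(c)\to H(a)$ for the adjoint of $f^*$. An \emph{average along $f$} is a finite convex combination $m=\sum t_ju_j^*$, where the maps $u_j:d\to c$ have a common composite $h=fu_j$. It defines a contraction $H(c)\to H(d)$ for every $H$.

\block\label{ergodic} The following is the Alaoglu--Birkhoff ergodic theorem in our setting.

\state{Lemma}{Let $f:c\to a$ and $\xi\in H(c)$.
\begin{enumerate}
\item For each average $m$ along $f$, the projection of $m\xi$ on $h^*H(a)$ is $h^*f_*\xi$. Moreover $\inf_m\|m\xi\|=\|f_*\xi\|$.
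\item $\dist(\xi,f^*H(a))\leqslant\sup_{fu=fv}\|u^*\xi-v^*\xi\|\leqslant2\,\dist(\xi,f^*H(a))$.
\end{enumerate}}

\begin{dem}
The first claim follows from $\scal{h^*\eta}{m\xi}=\scal{f^*\eta}{\xi}$. Let $\rho=\inf\|m\xi\|$, and choose $m_n$ with $\|m_n\xi\|^2\leqslant\rho^2+\eps_n^2/2$, where $\eps_n\to0$. If $h_nu=h_pv$, then $\frac12(u^*m_n+v^*m_p)$ is an average, so the parallelogram law gives
\[ \|u^*m_n\xi-v^*m_p\xi\|^2\leqslant\eps_n^2+\eps_p^2 . \]
Thus $(m_n\xi)$ is Cauchy over $a$ and has a limit. Its distance to $h_n^*H(a)$ therefore tends to $0$, and $\rho=\|f_*\xi\|$.

In 2 the second inequality is clear. For the first, $\|u_1^*\xi-m\xi\|$ is at most the supremum, and by 1 we can make $m\xi$ as close as we wish to $u_1^*f^*f_*\xi$.
\end{dem}

\block\label{cyclic} By the lemma, $f_*\xi=0$ if and only if $\inf\|m\xi\|=0$. Hence morphisms preserve the kernel of $f_*$, and so commute with $f_*$. It follows that morphisms have adjoints, and that $\End(H)$ is a von Neumann algebra, namely the commutant of all the $f^*$ and $f_*$ on $\bigoplus_aH(a)$. Projections split, and complete subspaces of $H$ are complemented.

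\state{Lemma}{Let $\xi_j\in H(b_j)$ and $\xi'_j\in H'(b_j)$ be finite families such that $\scal{v^*\xi_l}{u^*\xi_j}=\scal{v^*\xi'_l}{u^*\xi'_j}$ for all $u:c\to b_j$ and $v:c\to b_l$. Then there is a partial isometry $H\to H'$ which sends $\xi_j$ to $\xi'_j$, and whose adjoint sends $\xi'_j$ to $\xi_j$.}

\begin{dem}
The presheaves spanned by the $u^*\xi_j$ and by the $u^*\xi'_j$ are isometrically isomorphic. So are their completions, which are complemented in $H$ and $H'$.
\end{dem}

In particular the objects generated by one vector form a set up to isomorphism. Let $H_{\mathrm{un}}$ be their direct sum. By Zorn's lemma, every $H$ is a summand of a multiple of $H_{\mathrm{un}}$.

\subsection{The von Neumann algebra of an atlas}

\block \state{Definition}{An atlas is a set of diagrams of atoms $(b_n)_{n\in D}$, each indexed by a directed poset $D$ and with transition maps $b_{n'}\to b_n$ for $n\leqslant n'$, such that every atom receives a map from a term of one of the diagrams.}

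Given an atlas, let $F(H)$ be the Hilbert direct sum, over the diagrams, of the completed inductive limits $\varinjlim H(b_n)$. Let $M$ be the algebra of bounded natural endomorphisms of the functor $F$.

A \emph{stage} $\lambda$ is the choice of finitely many diagrams and of one term in each. Stages form a directed set. We write $H(\lambda)\subset F(H)$ for the sum of the corresponding spaces $H(b_n)$, and $P_\lambda\in M$ for the projection onto it. The $P_\lambda$ increase to $1$. We put $M_\lambda=P_\lambda MP_\lambda$.

\block\label{vN} The next statement is a standard fact about $W^*$-categories \cite{GLR}.

\state{Proposition}{$M$ is a von Neumann algebra, and $F$ is an equivalence from $\Hilb(\T)$ to the category of unital normal representations of $M$.}

\begin{dem}
The functor $F$ preserves adjoints and direct sums, and it is faithful because the terms of the atlas cover all atoms. The von Neumann algebra $R=\End(H_{\mathrm{un}})$ acts normally on each $H_{\mathrm{un}}(\lambda)$, hence faithfully and normally on $F(H_{\mathrm{un}})$.

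An element of $M$ is determined by its value at $H_{\mathrm{un}}$, which lies in the commutant $R'$. Conversely, an element of $R'$ acts diagonally on multiples of $F(H_{\mathrm{un}})$ and commutes with bounded matrices over $R$, so it defines an element of $M$. Thus $M=R'$ and $M'=R$. It follows that $F$ is fully faithful on multiples of $H_{\mathrm{un}}$ and on their summands. Finally, every normal representation of $M$ is a summand of a multiple of a faithful one.
\end{dem}

\block Let $b,b'$ be terms of a stage $\lambda$, and let $g$ be an atom of $b'\times b$. Choose $(v,u):c\to b'\times b$ with image $g$, and put
\[ e_g=v_*u^*:H(b)\to H(b'). \]
This does not depend on the choice, since $\scal{\xi'}{e_g\xi}=\scal{v^*\xi'}{u^*\xi}$. Extended by zero, $e_g$ is an element of $M_\lambda$. Let $X_\lambda$ be the norm-closed span of these elements. It is self-adjoint and contains $P_\lambda$.

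\subsection{Ultraproducts}

\block Let $\omega$ be an ultrafilter on $I$, and let $(H_i)_{i\in I}$ be Hilbert spaces of $\T$. Their \emph{ultraproduct} $H=\int_\omega H_i$ is the completion of the presheaf
\[ H^\circ(a)=\prod\nolimits_\omega H_i(a). \]
Each $H^\circ(a)$ is a closed subspace of $H(a)$, and it may be a proper one. We define $H^\circ(\lambda)\subset H(\lambda)$ in the same way. The formula for $\scal{\xi'}{e_g\xi}$ gives
\begin{equation}\label{los}
\scal{\xi'}{y\xi}=\lim_\omega\scal{\xi'_i}{y\xi_i}\qquad\text{for } y\in X_\lambda \text{ and } \xi,\xi'\in H^\circ(\lambda).
\end{equation}
In $\Rep(A)$, the ultraproduct $\int_\omega K_i$ is the non-degenerate part of $\prod_\omega K_i$, that is, the closed span of $A\cdot\prod_\omega K_i$ (see \cite{BG}).

\block\label{fubini} Let $\nu$ be an ultrafilter on $J$, and let $\omega_j$ be an ultrafilter on $I_j$ for each $j\in J$. Let $\omega$ consist of the subsets of $\coprod I_j$ whose trace on $I_j$ belongs to $\omega_j$ for $\nu$-almost all $j$. For ordinary Hilbert spaces one has $\prod_\omega=\prod_\nu\prod_{\omega_j}$. In both $\Hilb(\T)$ and $\Rep(A)$ this identification induces an isometry, the \emph{Fubini map}
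\[ \Delta:\int_\omega H_{ji}\longrightarrow\int_\nu\int_{\omega_j}H_{ji}. \]
In $\Rep(A)$ the map $\Delta$ is always unitary. Indeed both sides are the closed span of the vectors $xy\xi$, with $x,y\in A$ and $\xi\in\prod_\omega H_{ji}$.

\state{Definition}{An equivalence $\Phi:\Hilb(\T)\to\Rep(A)$ respects ultraproducts if there are unitary isomorphisms $\Phi(\int_\omega H_i)\simeq\int_\omega\Phi(H_i)$ which are natural in the family $(H_i)$ and identify the Fubini maps.}

\block\label{system} Fix an atlas and a stage $\lambda$. By \ref{vN}, every normal state of $M_\lambda$ is of the form $\varphi_\xi=\scal{\xi}{\cdot\,\xi}$, for some $H$ and some unit vector $\xi\in H(\lambda)$.

\state{Lemma}{
\begin{enumerate}
\item Two normal positive functionals on $M_\lambda$ which agree on $X_\lambda$ are equal.
\item Every positive functional $\theta$ on $M_\lambda$ agrees on $X_\lambda$ with a normal one, denoted $\theta^\natural$. If $\theta$ is a state, one can write $\theta=\lim_\omega\varphi_{\xi_i}$ and $\theta^\natural=\varphi_\xi$, with $\xi=(\xi_i)\in H^\circ(\lambda)$.
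\item The norm of a self-adjoint normal functional $\psi$ on $M_\lambda$ is the supremum of $|\psi(y)|$ over the self-adjoint contractions $y\in X_\lambda$.
\end{enumerate}}

\begin{dem}
Point 1 follows from Lemma \ref{cyclic}, as elements of $M$ commute with morphisms. Point 2 follows from (\ref{los}) and the weak$^*$ density of normal states.

For 3, let $s$ be the supremum. Extend $\psi|_{X_\lambda}$ to a self-adjoint functional of norm $s$, with Jordan decomposition $\theta_+-\theta_-$. By 1 we have $\psi=\theta_+^\natural-\theta_-^\natural$. Hence $\|\psi\|\leqslant\theta_+(P_\lambda)+\theta_-(P_\lambda)=s$.
\end{dem}

Thus, with no hypothesis on $\T$, the self-adjoint part of $M_\lambda$ is the bidual of that of the operator system $X_\lambda$.

\subsection{Kazhdan maps}

\block\label{defK} \state{Definition}{A map $k:b\to a$ is Kazhdan if, for every $f:c\to b$ and $\eps>0$, there is an average $m$ along $kf$ such that
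\[ \|m\xi\|\leqslant\eps\|\xi\|\quad\text{for every $H$ and every $\xi\in H(c)$ with $f_*\xi=0$.} \]
An atom is Kazhdan if its identity map is. The topos $\T$ is locally Kazhdan if every atom is the target of a Kazhdan map.}

So $a$ is Kazhdan when the convergence in \ref{ergodic} is uniform in $H$ and in the unit vector $\xi$, for each map to $a$.

\block\label{charK} Call a family of maps to $b$ \emph{cofinal} if every map from an atom to $b$ is refined by one of them.

\state{Proposition}{For $k:b\to a$ the following are equivalent:
\begin{enumerate}
\item $k$ is Kazhdan.
\item For all $f:c\to b$ in some cofinal family, and in every ultraproduct $H$, each $\xi\in H^\circ(c)$ orthogonal to $f^*H^\circ(b)$ is orthogonal to $(kf)^*H(a)$.
\item In every ultraproduct $H$ one has $k^*H(a)\subset H^\circ(b)$.
\end{enumerate}
It is enough to check Definition \ref{defK} for $f$ in a cofinal family.}

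\begin{dem}
$1\Rightarrow2$. We may represent $\xi$ by vectors with $f_*\xi_i=0$. Then $\inf\|m\xi\|=0$ over the averages along $kf$, so $(kf)_*\xi=0$ by \ref{ergodic}. This uses the definition only for the given $f$, which will yield the last assertion.

$2\Rightarrow3$. Let $\eta\in H(a)$ and $\eps>0$. By density there are $f$ in the family and $\xi\in H^\circ(c)$ with $\|(kf)^*\eta-\xi\|<\eps$. Write $\xi=f^*\xi_0+\xi_1$, with $\xi_0\in H^\circ(b)$ and $\xi_1\perp f^*H^\circ(b)$. By 2, $\xi_1$ is orthogonal to $(kf)^*\eta-f^*\xi_0$. Hence $\|k^*\eta-\xi_0\|<\eps$.

$3\Rightarrow1$. Suppose that the definition fails for $f$ and $\eps$, and let $m_1,\dots,m_r$ be averages along $kf$. Consider the set of all $(\|m_j\xi\|^2)_j\in\mathbb R^r$, where $\xi\in H(c)$ is a unit vector with $f_*\xi=0$ and $H$ is arbitrary. Taking direct sums shows that this set is convex.

If it missed $(\eps^2,\infty)^r$, separation would give convex weights $s_j$ with $\sum s_j\|m_j\xi\|^2\leqslant\eps^2$ for all such $\xi$. After passing to a common refinement over $a$, the average $m=\sum s_jm_j$ would then satisfy $\|m\xi\|\leqslant\eps$, contrary to our assumption.

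So for each finite set $S$ of averages there is a unit vector $\xi_S\in H_S(c)$ with $f_*\xi_S=0$ and $\|m\xi_S\|>\eps$ for all $m\in S$. Take the ultraproduct along a cofinal ultrafilter. The vector $\xi=(\xi_S)$ is orthogonal to $f^*H^\circ(b)$, and $\|(kf)_*\xi\|\geqslant\eps$ by \ref{ergodic}. This contradicts 3.
\end{dem}

By 3, a composite of two maps is Kazhdan as soon as one of them is.

\block\label{amplify} The failure of condition 3 can be amplified by tensor powers, as is customary for property (T).

\state{Lemma}{If $k:b\to a$ is not Kazhdan, there are an ultraproduct $K$ and a unit vector $\zeta\in K(a)$ with $\dist(k^*\zeta,K^\circ(b))\geqslant\frac12$.}

\begin{dem}
Take $H=\int_\omega H_i$ and a unit vector $\eta\in H(a)$ with $\rho=\dist(k^*\eta,H^\circ(b))>0$. Fix $n$ such that $(1-\rho^2/16)^{n/2}\leqslant\frac12$. Let $K_i$ be the completion of the presheaf $c\mapsto(\C\oplus H_i(c))^{\otimes n}$, and let $K=\int_\omega K_i$. For a unit vector $\xi\in H_i(c)$ put
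\[ \tilde\xi=2^{-n/2}(1\oplus\xi)^{\otimes n}\in K_i(c). \]
This operation commutes with restrictions, is $n$-Lipschitz, and satisfies $\scal{\tilde\xi}{\tilde\xi'}=\big(\frac{1+\scal{\xi}{\xi'}}2\big)^n$.

Write $\eta$ as the limit of a Cauchy sequence of unit vectors $\xi_p=(\xi_{p,i})\in H^\circ(c_p)$, along maps $kf_p:c_p\to a$. The vectors $\tilde\xi_p=(\tilde\xi_{p,i})\in K^\circ(c_p)$ again form a Cauchy sequence. Let $\zeta\in K(a)$ be its limit, a unit vector.

For $p$ large and $\omega$-almost all $i$, we have $\dist(\xi_{p,i},f_p^*H_i(b))>\rho/2$. By \ref{ergodic} there are $u,v$ with $f_pu=f_pv$ such that $z=\scal{u^*\xi_{p,i}}{v^*\xi_{p,i}}$ has real part at most $1-\rho^2/8$. Then $|\frac{1+z}2|^2\leqslant1-\rho^2/16$, so $\|u^*\tilde\xi_{p,i}-v^*\tilde\xi_{p,i}\|\geqslant1$. By \ref{ergodic} again, $\tilde\xi_{p,i}$ is at distance at least $\frac12$ from $f_p^*K_i(b)$. It remains to take the limit along $\omega$ and then in $p$.
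\end{dem}

\section{Locally Kazhdan toposes}

\subsection{Introduction}

\block\label{main} \state{Theorem}{For an atomic topos $\T$ the following are equivalent:
\begin{enumerate}
\item $\T$ is locally Kazhdan.
\item All the Fubini maps of $\Hilb(\T)$ are invertible.
\item There are a $C^*$-algebra $A$ and an equivalence $\Hilb(\T)\simeq\Rep(A)$ which respects ultraproducts.
\end{enumerate}}

The implication $3\Rightarrow2$ follows from \ref{fubini}. We prove $2\Rightarrow1$ now. The implication $1\Rightarrow3$ occupies \ref{construction}, where we construct an algebra $A$ whose Morita class depends only on $\T$.

\block \textbf{Proof of $2\Rightarrow1$ : }
Suppose that no map $k:b\to a$ is Kazhdan. For each such map $k$, Lemma \ref{amplify} gives an ultraproduct $H_k$ and a unit vector $\eta_k\in H_k(a)$ with $\dist(k^*\eta_k,H_k^\circ(b))\geqslant\frac12$. These maps are directed by refinement. Let $\nu$ be a cofinal ultrafilter, and let $\eta=(\eta_k)\in(\int_\nu H_k)(a)$.

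If $\eta$ were in the image of the Fubini map, density would give $k_0:b_0\to a$ and $\xi\in\prod_\nu H_k^\circ(b_0)$ with $\|k_0^*\eta-\xi\|<\frac12$. For $\nu$-almost all $k$ we would then have both a factorisation $k=k_0f$ and $\dist(k_0^*\eta_k,H_k^\circ(b_0))<\frac12$. Applying $f^*$ contradicts the choice of $\eta_k$. \hfill$\square$

\subsection{Construction of the algebra}
\label{construction}

\block Assume that $\T$ is locally Kazhdan. Call an atlas \emph{Kazhdan} if each term of each diagram is the target of a Kazhdan transition map, possibly the identity. Such atlases exist: over each atom, choose an infinite sequence of composable Kazhdan maps. We fix one.

Write $\lambda\ll\mu$ if $\lambda\leqslant\mu$ and the transition maps to the terms of $\lambda$ from those of $\mu$ are Kazhdan. For each $\lambda$ there is such a $\mu$. By \ref{charK}, in any ultraproduct $H=\int_\omega H_i$ we have
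\begin{equation}\label{interlace}
H^\circ(\lambda)\subset H(\lambda)\subset H^\circ(\mu)\qquad\text{for }\lambda\ll\mu .
\end{equation}
So $F(H)$ is the closure of $\bigcup_\lambda H^\circ(\lambda)$, and we may regard it as a subspace of $\prod_\omega F(H_i)$.

An element $x\in M$ now gives two operators on $\prod_\omega F(H_i)$. The first, $x^\omega$, is the ultraproduct of its actions on the $F(H_i)$. The second, $x^H$, is its action on $F(H)$, extended by zero.

\state{Definition}{The defect of $x\in M$ is $\delta(x)=\sup\|x^\omega-x^H\|$, where the supremum is over all ultraproducts. We put $A=\{x\in M\mid\delta(x)=0\}$.}

Both $x\mapsto x^\omega$ and $x\mapsto x^H$ are $*$-homomorphisms. Hence $\delta$ is a seminorm bounded by $2\|\cdot\|$, and $A$ is a $C^*$-subalgebra of $M$. The main point is to show that $A$ is large.

\block\label{cutoff} \state{Lemma}{For every stage $\lambda$ and every $N\geqslant1$, there are a stage $\mu\geqslant\lambda$ and a positive contraction $r\in M_\mu$ such that $rP_\lambda=P_\lambda$ and
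\[ \delta(ryr)\leqslant\tfrac2N\|y\|\qquad\text{for all }y\in X_\mu . \]}

\begin{dem}
Choose $\lambda=\lambda_1\ll\dots\ll\lambda_N=\mu$, and put $r=\frac1N\sum_jP_{\lambda_j}$. In any ultraproduct, (\ref{interlace}) says that
\[ P_{\lambda_1}^\omega\leqslant P_{\lambda_1}^H\leqslant P_{\lambda_2}^\omega\leqslant P_{\lambda_2}^H\leqslant\cdots . \]
The projections $P_{\lambda_j}^H-P_{\lambda_j}^\omega$ are therefore pairwise orthogonal, and $\|r^H-r^\omega\|\leqslant1/N$. By (\ref{los}) we have $y^\omega=P_\mu^\omega y^HP_\mu^\omega$. So $(ryr)^\omega=r^\omega y^Hr^\omega$, which is within $2\|y\|/N$ of $r^Hy^Hr^H$.
\end{dem}

\block\label{approx} \state{Lemma}{Let $z\in M_\lambda$ be self-adjoint. Then:
\begin{enumerate}
\item the distance from $z$ to the self-adjoint part of $X_\lambda$ is at most $\delta(z)$;
\item $\dist(z,A)\leqslant\delta(z)$.
\end{enumerate}}

\begin{dem}
1. Let $\theta$ be a self-adjoint functional of norm one on $M_\lambda$ which vanishes on $X_\lambda$. Since $\theta(P_\lambda)=0$, we have $\theta=\frac12(\theta_1-\theta_2)$ for two states $\theta_1,\theta_2$. By \ref{system}, $\theta_1^\natural=\theta_2^\natural$. In the notation of \ref{system}(2),
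\[ |\theta_j(z)-\theta_j^\natural(z)|=|\scal{\xi}{(z^\omega-z^H)\xi}|\leqslant\delta(z). \]
So $|\theta(z)|\leqslant\delta(z)$, and the Hahn--Banach theorem applies.

2. We first show that for each $\eps>0$ there is a self-adjoint $z'$ in some $M_\mu$ with
\[ \|z'-z\|\leqslant\delta(z)+\eps\qquad\text{and}\qquad\delta(z')\leqslant\eps . \]
Choose $N$ with $2(\|z\|+\delta(z)+\eps)/N\leqslant\eps$, and take $\mu$ and $r$ as in \ref{cutoff}. By 1, applied to the stage $\mu$, there is a self-adjoint $y\in X_\mu$ with $\|y-z\|\leqslant\delta(z)+\eps$. Since $rzr=z$, the element $z'=ryr$ is as required.

Now repeat this step with $\eps_1,\eps_2,\dots$ in place of $\eps$, where $\sum\eps_n$ is small. We obtain a Cauchy sequence in $M$. Its limit has defect zero and is within $\delta(z)+2\sum\eps_n$ of $z$.
\end{dem}

\block\label{dense} \state{Proposition}{The algebra $A$ is $\sigma$-weakly dense in $M$, and every state of $A$ extends to a normal state of $M$. Moreover $\|(1-P_\lambda)x\|\to0$ for every $x\in A$.}

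\begin{dem}
Let $\psi$ be a self-adjoint normal functional vanishing on $A$, and put $\psi_\lambda=\psi(P_\lambda\cdot P_\lambda)$. Then $\psi_\lambda\to\psi$ in norm. Given $\lambda$ and $N$, take $\mu$ and $r$ as in \ref{cutoff}, and let $y\in X_\mu$ be a self-adjoint contraction. By \ref{approx}, $ryr$ is within $2/N$ of $A$, so
\[ |\psi_\lambda(y)|=|\psi_\lambda(ryr)|\leqslant\|\psi-\psi_\lambda\|+2\|\psi\|/N . \]
By \ref{system}(3), the right-hand side bounds $\|\psi_\lambda\|$. Letting $N$ and then $\lambda$ tend to infinity gives $\psi=0$. This proves density.

Let $\theta$ be a state of $A$. Extend it to a state of $M$, and write the extension as $\lim_\omega\varphi_{\xi_i}$, with unit vectors $\xi_i\in F(H_i)$. For $x\in A$ we get $\theta(x)=\scal{\xi}{x^\omega\xi}=\scal{\xi}{x^H\xi}$. So $\theta$ is the restriction of the normal functional given by the projection of $\xi$ on $F(H)$.

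Finally, $\|(1-P_\lambda)x\|$ decreases with $\lambda$. If it stays above some $\eps>0$, choose unit vectors $\xi_\lambda\in F(H_\lambda)$ with $\|(1-P_\lambda)x\xi_\lambda\|>\eps$. Along a cofinal ultrafilter, $x^\omega\xi$ is at distance at least $\eps$ from every $H^\circ(\lambda)$. Hence it is not in $F(H)$, and $x\notin A$.
\end{dem}

\block\label{end} \textbf{Proof of $1\Rightarrow3$ in Theorem \ref{main} : }
By density, restriction to $A$ is a fully faithful functor from the unital normal representations of $M$ to $\Rep(A)$. It is essentially surjective because every state of $A$ has a normal extension. Together with \ref{vN}, this shows that $F$ is an equivalence $\Hilb(\T)\to\Rep(A)$.

For $x\in A$ we have $x^\omega=x^H$, and $A$ acts non-degenerately on $F(H)$. So $F(\int_\omega H_i)$ is exactly the non-degenerate part of $\prod_\omega F(H_i)$. This identification is the identity on bounded families of vectors $\xi_i\in H_i(\lambda)$, and such families are dense. It is therefore natural and compatible with the Fubini maps. \hfill$\square$

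\medskip

The Morita class of $A$ does not depend on the Kazhdan atlas. Indeed, the union of two Kazhdan atlases is one, with $F=F_1\oplus F_2$. The projection onto $F_j$ is a multiplier of the algebra of the union, and the corresponding corner is the algebra of the $j$-th atlas. This corner is full, since $F_j(H)=0$ implies $H=0$.

\subsection{The hypergroupoid algebra}

Let $\T$ be any atomic topos and $B$ a bound. The atoms of $B$, each regarded as a diagram with one term, form an atlas, for which $F(H)=\bigoplus_{b\subset B}H(b)$. The hypergroupoid $\mathcal G$ of $B$ is the set of atoms of $B\times B$, and the product $gh$ is the set of atoms contained in the composite relation. Let $X(B)\subset M$ be the closed span of the $e_g$ for $g\in\mathcal G$. Note that $P_\lambda X(B)P_\lambda=X_\lambda$.

\block\label{hyper} \state{Theorem}{The following are equivalent:
\begin{enumerate}
\item Every atom of $B$ is Kazhdan.
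\item $X(B)$ is closed under multiplication.
\item Every non-degenerate representation of the $C^*$-algebra generated by the $e_g$ is of the form $F(H)$.
\end{enumerate}
In this case $X(B)=A$, so that $\Hilb(\T)\simeq\Rep(X(B))$. Moreover, for composable $g$ and $h$, the product $e_ge_h$ lies in the closed convex hull of $\{e_l\mid l\in gh\}$.}

\begin{dem}
$1\Rightarrow3$. The atlas is Kazhdan, and $H(\lambda)=H^\circ(\lambda)$ in every ultraproduct. So $X_\lambda\subset A$ by (\ref{los}). Conversely, a self-adjoint $x\in A$ is the norm limit of the $P_\lambda xP_\lambda$ by \ref{dense}. These have defect zero, so they lie in $X_\lambda$ by \ref{approx}. Thus $X(B)=A$, and 3 follows from \ref{end}.

$3\Rightarrow2$. By 3, every self-adjoint functional on the generated $C^*$-algebra extends to a self-adjoint normal functional on $M$. If it vanishes on $X(B)$, the extension vanishes on each $M_\lambda$ by \ref{system}(3), and so is zero. By Hahn--Banach, $X(B)$ is the whole algebra.

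$2\Rightarrow1$. Let $f:c\to a$ be a map between atoms of $B$; such maps are cofinal over $a$. Both $f^*$ and $f_*$ are of the form $e_g$. So $p=f^*f_*$ lies in $X(B)$, and hence in $X_\lambda$ for $\lambda=\{c\}$. If $\xi\in H^\circ(c)$ is orthogonal to $f^*H^\circ(a)$, then (\ref{los}) gives $\scal{\xi}{p\xi}=\lim_\omega\|f_*\xi_i\|^2=0$. Thus $\xi\perp f^*H(a)$, and $a$ is Kazhdan by \ref{charK}.

For the last assertion write $e_g=v_*u^*$ and $e_h=v'_*u'^*$, where $u$ and $v'$ have the same target $b\subset B$. As $b$ is Kazhdan, there is an average $m=\sum t_jw_j^*$ along $v'$, with $v'w_j=q$, such that $\|m-q^*v'_*\|\leqslant\eps$ for every $H$. After a refinement we may assume that $q=uw$. Then
\[ e_ge_h=(vw)_*\,q^*v'_*\,u'^* \]
is within $\eps$ of $\sum t_j(vw)_*(u'w_j)^*$. The image of each $(vw,u'w_j)$ belongs to $gh$.
\end{dem}

\block Suppose that $\T_{/B}$ is separated. Then every map from an atom to an atom of $B$ has finite fibres \cite[4.7]{H1}, so the atoms of $B$ are Kazhdan by \ref{coherent} below. Here $f_*$ is the ordinary average over the fibres. Up to exchanging left and right modules, our $e_g$ is therefore the normalised generator $[g]/|g|_l$ of \cite[4.6]{H1}. Since the representations of Henry's algebra are the Hilbert spaces of $\T$, $X(B)$ is his maximal $C^*$-algebra.

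\subsection{Non-archimedean groups}

Let $G$ be a topological group whose open subgroups form a basis of neighbourhoods of $1$. The atoms of $BG$ are the $G/V$ with $V$ open. We use the atlas with the single diagram $(G/V)_V$. Then $F$ identifies $\Hilb(BG)$ with the continuous unitary representations of $G$, the space $H(G/V)$ with the $V$-fixed vectors, and $P_V$ with the projection onto them. The algebra $M$ is generated by $G$.

Every atom over $G/U$ is isomorphic to some $G/V\to G/U$ with $V\subset U$. Hence this atlas is Kazhdan whenever $BG$ is locally Kazhdan. For the same reason, and with no hypothesis on $G$, the space $F(\int_\omega H_i)$ is the closure of $\bigcup_V\prod_\omega H_i(G/V)$. By \ref{ergodic}(2), it consists of the $(\xi_i)\in\prod_\omega F(H_i)$ such that
\begin{equation}\label{equi}
\inf_V\ \lim_\omega\ \sup_{v\in V}\|v\xi_i-\xi_i\|=0 .
\end{equation}

\block\label{pd} Positive definite functions are assumed to be continuous and equal to $1$ at the identity. A net $(\varphi_i)$ of them is \emph{equicontinuous} if, for each $\eps>0$, there is an open subgroup on which $|1-\varphi_i|\leqslant\eps$ for all large $i$.

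\state{Proposition}{Let $V\subset U$ be open subgroups. The map $G/V\to G/U$ is Kazhdan if and only if every equicontinuous net of positive definite functions on $U$ which tends to $1$ pointwise does so uniformly on $V$.

If $G$ is Polish, one may replace ``equicontinuous net'' by ``sequence''.}

\begin{dem}
A positive definite function on $U$ extends by zero to $G$, so it is the coefficient of a unit vector in a representation of $G$. Let $\eta=(\eta_i)$ be a family of unit vectors, with coefficients $\varphi_i$. By (\ref{equi}), $\eta$ lies in $H(G/U)$ if and only if, along $\omega$, the $\varphi_i$ are equicontinuous and tend to $1$ pointwise on $U$. By \ref{ergodic}(2), it lies in $H^\circ(G/V)$ if and only if they tend to $1$ uniformly on $V$. The first assertion is thus \ref{charK}(3).

Let $G$ be Polish, and let $\varphi_n\to1$ pointwise on $U$. For $\eps>0$, the closed sets
\[ \{u\in U\mid\|u\eta_n-\eta_n\|\leqslant\eps\text{ for all }n\geqslant p\} \]
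cover $U$. By Baire's theorem one of them contains a coset of an open subgroup $W$. Then $\|w\eta_n-\eta_n\|\leqslant2\eps$ for $w\in W$ and $n\geqslant p$. So the sequence is equicontinuous.

Conversely, suppose that an equicontinuous net tends to $1$ pointwise, but $\sup_V|1-\varphi_i|>\rho>0$ for cofinally many $i$. Let $W_j$ be open subgroups on which eventually $|1-\varphi_i|\leqslant1/j$, and let $(u_j)$ be a dense sequence in $U$. Choose $i_n$ among those indices so that, for all $j\leqslant n$, we have $|1-\varphi_{i_n}|\leqslant1/j$ on $W_j$ and $|1-\varphi_{i_n}(u_j)|\leqslant1/n$. This sequence is equicontinuous and tends to $1$ on a dense set. So it tends to $1$ everywhere on $U$, but not uniformly on $V$.
\end{dem}

\block\label{group} \state{Definition}{A group $C^*$-algebra of $G$ is a $C^*$-algebra $A$ with a strictly continuous homomorphism $\iota$ from $G$ to the unitary group of $\Mult(A)$, having the following property. For every $C^*$-algebra $C$, every strictly continuous homomorphism $\rho$ from $G$ to the unitary group of $\Mult(C)$ is equal to $\pi\circ\iota$ for a unique non-degenerate $*$-homomorphism $\pi:A\to\Mult(C)$.}

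Such an algebra is unique up to isomorphism, and it is $C^*(G)$ when $G$ is locally compact. Taking for $C$ an algebra of compact operators shows that it is a full host algebra in the sense of \cite{GN}.

\state{Theorem}{A non-archimedean group $G$ has a group $C^*$-algebra if and only if $BG$ is locally Kazhdan.}

\begin{dem}
Suppose that $BG$ is locally Kazhdan, and let $A$ be the algebra of \ref{construction}. For $g\in G$, the operator $g^\omega$ preserves $F(H)$ and restricts there to $g^H$. So $G\subset\Mult(A)$. This inclusion is strictly continuous by \ref{dense}, since $\|vx-x\|\leqslant2\|(1-P_V)x\|$ for $v\in V$.

Let $\rho$ be given. In the universal representation of $C$ it is a continuous unitary representation, so it extends to a normal homomorphism $\pi:M\to C^{**}$. Any solution of the problem also extends normally to $M$, and $G$ generates $M$. So $\pi|_A$ is the only candidate. We must show that it takes values in $\Mult(C)$ and is non-degenerate.

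Fix $c\in C$ and $x\in A$. We claim that $\varphi\mapsto\varphi(c^*\pi(x)c)$ is continuous on the compact set $Q$ of positive functionals of norm at most one on $C$. Let $\varphi=\lim_\omega\varphi_i$, let $\zeta_i$ be the GNS vector of $\varphi_i$, and put $\xi_i=c\zeta_i$. Since $\|v\xi_i-\xi_i\|\leqslant\|\rho(v)c-c\|$, the vector $\xi=(\xi_i)$ satisfies (\ref{equi}) and lies in $F(H)$. The normal functionals $\varphi_\xi$ and $\varphi(c^*\pi(\cdot)c)$ agree on $G$, because $c^*\rho(g)c\in C$. So they agree on $M$, and
\[ \lim_\omega\varphi_i(c^*\pi(x)c)=\scal{\xi}{x^\omega\xi}=\scal{\xi}{x^H\xi}=\varphi(c^*\pi(x)c). \]
This proves the claim. An element of $C^{**}$ which is continuous on $Q$ lies in $C$ \cite[3.10.3]{Ped}. By polarisation, $C\pi(A)C\subset C$.

Put $y=\pi(x)c$, and let $(u_\alpha)$ be an increasing approximate unit of $C$. Then $y^*y$ and $u_\alpha^{1/2}y$ lie in $C$. So $y^*(1-u_\alpha)y$ lies in $C$, and it decreases to $0$ pointwise on $Q$. By Dini's theorem it tends to $0$ in norm, whence $y=\lim u_\alpha y\in C$. Thus $\pi(A)\subset\Mult(C)$. Likewise, if $(x_\alpha)$ is an increasing approximate unit of $A$, Dini's theorem applied to $c^*(1-\pi(x_\alpha))c$ shows that $\pi$ is non-degenerate.

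\medskip

Conversely, let $(A,\iota)$ be a group $C^*$-algebra. Each continuous unitary representation of $G$ comes from a unique non-degenerate representation of $A$ on the same space. Let $(K_i)$ be a family of them. We claim that the vectors satisfying (\ref{equi}) form exactly the non-degenerate part of $\prod_\omega K_i$ for $A$.

Vectors of the form $(x\xi_i)$ with $x\in A$ satisfy (\ref{equi}), by the strict continuity of $\iota$. For the other inclusion it suffices to treat a family of unit vectors $\xi_i$ fixed by a common open subgroup. Let $C$ be the $C^*$-algebra of bounded families $c\in\prod_iB(K_i)$ such that $g\mapsto gc$ and $g\mapsto cg$ are norm continuous. It contains the compact operators of each $K_i$. It also contains the family $p$ of the projections onto the lines $\C\xi_i$.

The group $G$ maps strictly continuously into $\Mult(C)$, which yields a non-degenerate $\pi:A\to\Mult(C)$. By uniqueness, the $i$-th component of $\pi$ is the given representation of $A$ on $K_i$. For an approximate unit $(x_\alpha)$ of $A$ we have $\|\pi(x_\alpha)p-p\|\to0$. This says that $x_\alpha\xi_i\to\xi_i$ uniformly in $i$, and proves the claim.

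The action of $A$ on this non-degenerate part induces the given action of $G$. So ultraproducts and Fubini maps in $\Hilb(BG)$ are those of $\Rep(A)$. The latter are invertible, and Theorem \ref{main} applies.
\end{dem}

\subsection{Examples}
\label{examples}

\block\label{coherent} \state{Proposition}{If $c\times_ac$ has finitely many atoms for every $f:c\to a$, then $a$ is Kazhdan. This holds in particular if every such $f$ has finite fibres.}

\begin{dem}
To $\xi\in H(c)$ attach the function $g\mapsto\scal{\xi}{e_g\xi}$ on the atoms of $c\times_ac$. For each average $m$ along $f$, the number $\|m\xi\|^2$ depends linearly on this function. The functions attached to unit vectors with $f_*\xi=0$ form a bounded subset of a finite-dimensional real vector space. Choose such vectors $\xi_1,\dots,\xi_r$ whose functions are a basis of its span. There is then a constant $\kappa$ such that, for all $m$ and all such $\xi$,
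\[ \|m\xi\|^2\leqslant\kappa\,\|m(\xi_1\oplus\dots\oplus\xi_r)\|^2 . \]
By \ref{ergodic} the right-hand side can be made arbitrarily small.
\end{dem}

For $a=G/U$, the hypothesis says that $W\backslash U/W$ is finite for every open $W\subset U$. So every locally Roelcke precompact non-archimedean group has a group $C^*$-algebra, and $BG$ has a bound made of Kazhdan atoms. For Roelcke precompact Polish groups the representations were classified by Tsankov \cite{Tsa}. Already for the full symmetric group of $\mathbb N$, the topos $BG$ is not locally separated.

\block An open subgroup $U$ with property (T) gives a Kazhdan atom $G/U$. Indeed, an equicontinuous net tending to $1$ pointwise does so uniformly on compact sets, hence uniformly on $U$ \cite[Section 1.1]{BHV}.

\block The next criterion is modelled on the multiplicativity theorems of Ismagilov, Olshanski and Neretin (see \cite{Ner}).

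\state{Proposition}{Suppose that, for each $f:c\to a$ in a cofinal family, there is an atom $g$ of $c\times_ac$ with the following property. For any $v_1,\dots,v_r:d\to c$ having the same composite with $f$, there are $w:d'\to d$ and $u:d'\to c$ such that every $(v_jw,u)$ has image $g$. Then $a$ is Kazhdan.}

\begin{dem}
Let $f_*\xi=0$. For any average $m=\sum t_jv_j^*$ along $f$, the hypothesis gives $\scal{\xi}{e_g\xi}=\scal{w^*m\xi}{u^*\xi}$. So $\scal{\xi}{e_g\xi}=0$ by \ref{ergodic}. By induction there are $u_1,\dots,u_n:d\to c$ such that $(u_j,u_l)$ has image $g$ for all $j<l$. The vectors $u_j^*\xi$ are then orthogonal, and their mean has norm $\|\xi\|/\sqrt n$.
\end{dem}

Let $G$ be the linear group of a $\mathbb Q$-vector space of countably infinite dimension, with the topology of pointwise convergence on the discrete space. Let $U\supset W$ be the pointwise stabilisers of finite-dimensional subspaces $E_0\subset E$. Then $U/W$ is the set of embeddings of $E$ fixing $E_0$. We may take for $g$ the orbit of pairs of embeddings which are independent over $E_0$. So $G$ has a group $C^*$-algebra. It is not locally Roelcke precompact, since rescaling one basis vector gives infinitely many double cosets.

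The same argument applies to the automorphism group of the free group on $x_1,x_2,\dots$. Let $U$ and $W$ fix the first $k$ and the first $n$ generators respectively. Then $U/W$ is the set of $(n-k)$-tuples $y$ such that $(x_1,\dots,x_k,y)$ is part of a basis. We take for $g$ the pairs $(y,y')$ such that $(x_1,\dots,x_k,y,y')$ is part of a basis. Given finitely many tuples $y$, any tuple of new generators serves as $y'$.

\block\label{ZN} The group $\Z^{\mathbb N}$ has no group $C^*$-algebra. Any open subgroup $V$ contains the $j$-th coordinate axis for some $j$. The characters $x\mapsto e^{ix_j/n}$ tend to $1$ pointwise, but not uniformly on $V$.

The continuity requirements in \ref{main} and \ref{group} cannot simply be dropped. Split a representation of $\Z^{\mathbb N}$ according to the last coordinate which acts non-trivially. This gives an equivalence with the representations of
\[ \C\oplus\bigoplus_{n\geqslant1}C_0(\mathbb T^n\setminus\mathbb T^{n-1}), \]
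an algebra which has forgotten how the tori are nested.

\block Our last example is a locally Kazhdan topos with no Kazhdan atom. It has a $C^*$-algebra by \ref{main}, although by \ref{hyper} the space $X(B)$ is not an algebra for any bound $B$.

The group $\Gamma=\mathrm{EL}_3(\Z[x])$ has property (T) \cite{EJ}. Let $S=\mathrm{SL}_3(\Z)$, and let $\Lambda$ be the kernel of evaluation at $0$. Then $\Gamma=\Lambda\rtimes S$, and evaluation at $1$ maps $\Lambda$ onto $S$. Consider the closed subgroup
\[ G=\{(\gamma_n)_{n\geqslant1}\in\Gamma^{\mathbb N}\mid\gamma_1(0)=1,\ \gamma_{n+1}(0)=\gamma_n(1)\} \]
of the product of countably many copies of the discrete group $\Gamma$.

\state{Proposition}{$BG$ is locally Kazhdan, and none of its atoms is Kazhdan.}

\begin{dem}
Let $U$ be an open subgroup, and consider the first coordinate on which it is non-trivial. The image of $U$ in this coordinate lies in $\Lambda$. Let $k\geqslant1$ be the largest integer such that this image is trivial modulo $x^k$. A suitable entry of the coefficient of $x^k$ is a non-zero continuous homomorphism $\tau:U\to\Z$. The characters $e^{i\tau/n}$ show that $G/U$ is not Kazhdan.

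Let $U_n$ be the open subgroup where the first $n$ coordinates are trivial. Let $\Lambda_n\simeq\Lambda$ consist of the elements $(1,\dots,1,\gamma,\gamma(1),\gamma(1),\dots)$, with $\gamma\in\Lambda$ in position $n$. Then $\Lambda_n\subset U_{n-1}$, and
\[ U_n=\Lambda_{n+1}\cdots\Lambda_NU_N\qquad\text{for }N>n . \]
For $l>n$, the group $\Lambda_n$ normalises $\Lambda_l$ and acts on it through the surjection $\Lambda_n\to S$. It suffices to show that $G/U_n\to G/U_{n-1}$ is Kazhdan for each $n$.

Let $(\varphi_i)$ be an equicontinuous net tending to $1$ pointwise on $U_{n-1}$, with GNS vectors $\xi_i$. By equicontinuity and the product decomposition of $U_n$, it is enough to prove uniform convergence on each $\Lambda_l$ with $l>n$.

The restriction of $\varphi_i$ to $\Lambda_l$ is a normal state $\psi_i$ of $C^*(\Lambda)^{**}$. For $s\in S$, with a lift $\tilde s\in\Lambda_n$, we have
\[ \|s\cdot\psi_i-\psi_i\|\leqslant2\|\tilde s\xi_i-\xi_i\|\to0 . \]
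In the standard form of $C^*(\Lambda)^{**}$ \cite{Haa}, automorphisms are canonically implemented by unitaries, so $\Gamma=\Lambda\rtimes S$ acts unitarily. The vectors $\zeta_i$ of the positive cone representing the $\psi_i$ satisfy $\|s\zeta_i-\zeta_i\|^2\leqslant\|s\cdot\psi_i-\psi_i\|$. They also satisfy $\scal{\zeta_i}{\gamma\zeta_i}=\psi_i(\gamma)\to1$ for $\gamma\in\Lambda$. So they are asymptotically invariant under each element of $\Gamma$. By property (T) this holds uniformly on $\Gamma$, and hence $\psi_i\to1$ uniformly on $\Lambda$.
\end{dem}

\end{document}
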